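\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cset}{{\mathbb C}}
\newcommand{\rset}{{\mathbb R}}
\newcommand{\zset}{{\mathbb Z}}
\newcommand{\kset}{{\mathbb K}}
\newcommand{\iii}{{\rm i}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sA}{{\sf A}}
\newcommand{\sB}{{\sf B}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\us}{u_{\star}}
\newcommand{\PART}[1]{\par\smallskip\noindent$\boxed{{\tt Part\ #1}}$\ }
\begin{document}
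\title[Energy stability and instability of the Relaxation Scheme]
{Energy stability and instability of the\\
Relaxation Finite Difference Scheme\\
for the nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Relaxation Scheme of C.~Besse for the cubic Schr\"odinger equation
conserves the charge and a discrete energy, and it converges on every fixed
time interval with no coupling between the time-step $\tau$ and the mesh-width
$h$. We show that it is nevertheless not unconditionally stable in the energy
norm, and we determine the sharp condition. For the Dirichlet problem in one
dimension, the approximations obey, as $\tau,h\to0$, an $H^1$ bound independent
of the final time if and only if the equation is focusing or $\tau/h\to0$.
In all other cases, for any $s\ge3$ and $b>0$, there are open sets of
arbitrarily small data in $H^s$ in which a generic datum behaves as follows:
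along a subsequence of the meshes, the discrete $H^1$ norm exceeds
$\tau^{-1+b}$ within a time $O(\log(1/\tau))$, while the exact solution stays
bounded in $H^s$. The growth rate is a Floquet exponent of an explicit system
of three ordinary differential equations. At the Gross--Pitaevskii ground
state it is positive exactly when the acoustic Courant number exceeds one.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Formulation of the problem}
Let $g_0\in\rset$, $\kappa\in\{1,-1\}$ and $g(\varrho):=g_0+\kappa\varrho$.
We study the approximation over long times of the solution of
\begin{gather}
u_t=\iii\,u_{xx}+\iii\,g(|u|^2)\,u\quad\text{on }[0,\infty)\times[0,\pi],
\label{NLS}\\
u(t,0)=u(t,\pi)=0,\qquad u(0,\cdot)=u_0.\label{BC}
\end{gather}
The equation is focusing for $\kappa=1$ and defocusing for $\kappa=-1$, and
$g_0=0$ gives the usual cubic equation. Other intervals and coupling constants
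reduce to this case by scaling. We identify $u$ with its odd $2\pi$-periodic
extension and write $\XX^s$ for the space of odd periodic $H^s$ functions.
For $u_0\in\XX^1$ the solution is global and bounded in $\XX^1$, because it
conserves the charge $\|u\|_{L^2}^2$ and the energy
\[
E(u):=\int_0^\pi\left(|u_x|^2-\tfrac{\kappa}{2}\,|u|^4\right)dx.
\]
We call the solution \emph{smooth} if $u_0\in\bigcap_s\XX^s$.

\subsection{The Relaxation Finite Difference method}
Take $\tau\in(0,1]$ and an integer $J\ge1$, and put $t_n:=n\tau$,
$h:=\pi/(J+1)$ and $x_j:=jh$. Let ${\sf I}_h$ denote restriction to the nodes
and $(\Delta_hv)_j:=h^{-2}(v_{j-1}-2v_j+v_{j+1})$. The Relaxation Finite
Difference (RFD) method produces complex grid functions $W^n$, vanishing at
$x_0$ and $x_{J+1}$, and real grid functions $\Phi^{n+\half}$.
\par\smallskip
{\tt Step 1}: Set
\begin{equation}\label{RFD1}
W^0:={\sf I}_hu_0,\qquad\Phi^{\half}:=g(|W^0|^2).
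\end{equation}
\par
{\tt Step 2}: For $n=0,1,\dots$, solve the linear system
\begin{equation}\label{RFD2}
W^{n+1}-W^n=\iii\,\tau\,\big(\Delta_h+\Phi^{n+\half}\big)\tfrac{W^{n+1}+W^n}{2}
\end{equation}
and then update the potential by
\begin{equation}\label{RFD3}
\Phi^{n+\frac32}:=2\,g(|W^{n+1}|^2)-\Phi^{n+\half}.
\end{equation}
Products of grid functions are taken node by node. With the usual discrete
$L^2$ norm $\|\cdot\|_{0,h}$ and $H^1$ seminorm $|\cdot|_{1,h}$, the energy of
a grid function is
\[
E_h(W):=|W|_{1,h}^2-\tfrac{\kappa}{2}\,\big\||W|^2\big\|_{0,h}^2.
\]
\begin{remark}
Since $\Delta_h+\Phi^{n+\half}$ is self-adjoint, \eqref{RFD2} is uniquely
solvable for all $\tau$ and $h$, and $W^n$ depends continuously on $W^0$.
\end{remark}
\begin{remark}
The start \eqref{RFD1} is that of \cite{Besse2}. The second order start of
\cite{Zouraris} leads to the same instability (see Remark~\ref{Rstart}).
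\end{remark}

\subsection{Related references and main results}
The Relaxation Scheme was introduced by Besse \cite{Besse1,Besse2} as a
linearly implicit alternative to the conservative Crank--Nicolson method of
\cite{DFP}. Second order convergence was proved for the time-discrete scheme
in \cite{BDDL}, and for the (RFD) method, with no coupling of $\tau$ and $h$,
by Zouraris \cite{Zouraris}. Later work treats finite elements for
Schr\"odinger--Poisson systems \cite{LYY,LLYY} and a fractional equation in two
dimensions \cite{DW}. All these estimates concern a fixed time interval.

Conservative methods, however, are chosen for their behavior over long times.
The method of \cite{DFP} conserves $E_h$, so its approximations are bounded in
$H^1$ uniformly in $n$, $\tau$ and $h$. The Relaxation Scheme conserves a
modified energy, and the question is whether this gives the same protection.
The scheme is listed as unconditionally stable in \cite{ABB}, on the strength
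of its $L^2$ bound. It performed best in the comparison \cite{HW}, where no
coupling condition was observed. The closest earlier work is the linear plane
wave analysis of Dahlby and Owren \cite{DO} for $g_0=0$. They found that the
spurious mode of the scheme is stable at constant states, and in the defocusing
case they observed instability only for plane waves that the time-step does
not resolve.

We prove the following results.
\begin{enumerate}
\item If $\kappa=1$, the $H^1$ bound holds for all $n$, $\tau$ and $h$. This
is an elementary consequence of Besse's energy (Theorem~\ref{Tfoc}).
\item If $\kappa=-1$ and $\tau/h$ is small, the bound holds, and $E_h$ is
almost conserved, up to times of order $(h/\tau)^{1/2}$, uniformly on bounded
sets of $\XX^1$ (Theorem~\ref{TCFL}).
\item If $\kappa=-1$ and $\tau/h$ does not tend to zero, the bound fails.
For every $s\ge3$ and $b\in(0,1)$ there are open sets of arbitrarily small
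data in $\XX^s$ in which a generic datum, independent of the mesh, gives
\[
|W^n|_{1,h}>\tau^{-1+b},\qquad\|W^n-{\sf I}_hu(t_n)\|_{0,h}>\tau^b
\]
at some time $t_n=O(\log(1/\tau))$, for infinitely many of the meshes
(Theorem~\ref{Tgeneric}). This holds for every $g_0$, including $g_0=0$.
\end{enumerate}
Thus the method is stable in the energy norm if and only if $\kappa=1$ or
$\tau=o(h)$ (Theorem~\ref{Tiff}). No condition $\tau\le ch$ suffices, however
small $c$ is. Moreover, the exponential dependence on the final time in the
known error estimates cannot be removed.

The instability is carried by wave numbers $k$ of order $1/\tau$. There the
Crank--Nicolson multiplier is $-1+O(\tau)$, so it resonates with the parasitic
root $-1$ of \eqref{RFD3}. We show that perturbations $(-1)^nw\sin kx$ of $W^n$
and $(-1)^n\tau^{-1}\chi\sin kx$ of $\Phi^{n+\half}$ are governed, at each
point $x$, by the \emph{parasitic system}
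\begin{equation}\label{PS}
w_t=\iii\,\zeta\,w-\tfrac{\zeta}{2}\,u\,\chi,\qquad
\chi_t=4\,\kappa\,\Ree(\bar u\,w),\qquad(w,\chi)\in\cset\times\rset,
\end{equation}
where $\zeta=h^2/(\tau^2\sin^2\frac{kh}{2})$. This system conserves
\begin{equation}\label{Lorentz}
|w|^2+\tfrac{\kappa\,\zeta}{8}\,\chi^2,
\end{equation}
which is indefinite in the defocusing case. Its growth rate is the rate at
which the nonlinear scheme amplifies such perturbations
(Theorem~\ref{Tgrowth}). For small solutions the rate is small. At the
Gross--Pitaevskii ground state with maximal sound speed $c_s$, it is positive
exactly when $c_s\tau/h>1$, and it can be as large as $c_s^2/2$
(Proposition~\ref{Pground}).

This threshold can be checked by hand in the periodic problem with
$g(\varrho)=1-\varrho$ and $u\equiv1$. With $\mu=2\tau/h^2$, two amplification
factors $z$ of the highest mode solve $(z-1)^2+\mu^2(z+1)^2+4\tau\mu z=0$, and
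one of them is less than $-1$ when $\sqrt2\,\tau>h$.

Resonant instabilities are known for splitting methods, which do not conserve
energy \cite{WH,Lakoba,FJ}. In particular, the high modes of the
Crank--Nicolson multiplier play a central role in \cite{Lakoba}. Our change of
the auxiliary variable is a normal form in the spirit of \cite{Shatah}, and we
pass from linear to nonlinear growth by the strategy of \cite{GS,Grenier}.
Periodic solutions bifurcating from several modes go back at least to
\cite{GP}, and Lyapunov functionals built from the integrals of an integrable
equation are used in \cite{MS}. We do not know whether the unstable data are
dense in the whole phase space, nor what happens after the time
$(h/\tau)^{1/2}$ in (2).

The paper is organized as follows. Section~\ref{Section2} rewrites the method
as a one-step recursion whose nonlinearity is bounded uniformly in the mesh.
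Section~\ref{Section3} estimates its consistency errors with respect to
\eqref{NLS} and \eqref{PS}. Section~\ref{Section4} constructs stable solutions
of \eqref{NLS} along which \eqref{PS} grows exponentially.
Section~\ref{Section5} proves the stability and instability theorems.

\section{Preliminaries}\label{Section2}
\subsection{Additional notation}
We extend $W^n$ oddly and $\Phi^{n+\half}$ evenly to the $2\pi$-periodic grid.
A periodic grid function is written $f=\sum_{k\in\kset}\hat f_ke^{\iii kx}$,
where $\kset:=\zset/(2J+2)\zset$, and $|k|$ is the distance from $k$ to $0$ in
$\kset$. The symbol of $-\Delta_h$ is $\lambda_k:=4h^{-2}\sin^2\frac{kh}2$, and
\begin{equation}\label{lambda}
\tfrac{2}{\pi}|k|\le\lambda_k^{1/2}\le|k|,\qquad
\lambda_{k+l}^{1/2}\le\lambda_k^{1/2}+\lambda_l^{1/2}.
\end{equation}
The inner product $(f,f')_{0,h}$ is $h/2$ times the sum of $f\bar f'$ over a
period. Thus $\|f\|_{0,h}^2=\pi\sum|\hat f_k|^2$ and
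$|f|_{1,h}^2=\pi\sum\lambda_k|\hat f_k|^2$. We set
\[
\mu_k:=\tfrac{\tau}{2}\lambda_k,\qquad\alpha_k:=1+\mu_k,\qquad
\beta_k:=\min\{\alpha_k,\tau^{-1}\}.
\]

A \emph{weight} is an even positive function on $\kset$. For a weight $\omega$
and a pair $Z=(v,p)$, with $v$ odd and $p$ real and even, let
\[
\|f\|_{[\omega]}:=\sum_k\omega_k|\hat f_k|,\qquad
\tn{Z}_\omega:=\|v\|_{[\omega]}+\|p\|_{[\omega/\beta]}.
\]
We call $\omega$ an \emph{algebra weight} if $\omega_0=1$ and
$\omega_{k+l}\le\omega_k\omega_l$. A weight $\varpi$ is
\emph{$\omega$-moderate} if $\varpi_{k+l}\le\varpi_k\omega_l$. All derivatives
of maps are taken over $\rset$. The letters $c$ and $C$ denote positive
constants independent of $\tau$, $h$ and $n$.

\subsection{Auxiliary results}
We use two classical consequences of the integrability of \eqref{NLS}; see
\cite{ZS,GK} and, for (i), also \cite{Molnar}. The constant $g_0$ only
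multiplies $u$ by $e^{\iii g_0t}$ and affects neither of them.
\begin{lem}\label{Lint}
Let $\kappa=-1$.
\par{\rm(i)} For every integer $s\ge1$, $\sup_t\|u(t)\|_{H^s}$ is finite, and
it is bounded when $u_0$ ranges over a bounded subset of $\XX^s$.
\par{\rm(ii)} For $j\in\zset$, the trace $D_j(u)$ of the monodromy matrix over
$[0,2\pi]$ of
\[
f_x=\begin{pmatrix}-\iii j/2&u/\sqrt2\\ \bar u/\sqrt2&\iii j/2\end{pmatrix}f
\]
is constant along smooth solutions.
\end{lem}

Define $\Psi^n:=\Phi^{n+\half}-g(|W^n|^2)$. Then $\Psi^0=0$, and \eqref{RFD3}
reads
\begin{equation}\label{Psi}
\Psi^{n+1}+\Psi^n=\kappa\,\big(|W^{n+1}|^2-|W^n|^2\big).
\end{equation}
In this variable the conservation laws of \cite{Besse2} take the following
form.
\begin{lem}\label{Lcons}
For all $n$, we have $\|W^n\|_{0,h}=\|W^0\|_{0,h}$ and
\begin{equation}\label{energy}
E_h(W^n)+\tfrac{\kappa}{2}\,\|\Psi^n\|_{0,h}^2=E_h(W^0).
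\end{equation}
\end{lem}
\begin{proof}
Testing \eqref{RFD2} with $W^{n+1}+W^n$ gives the first claim. Put
$\varrho^n:=|W^n|^2$. Testing with $W^{n+1}-W^n$ gives
\[
|W^{n+1}|_{1,h}^2-|W^n|_{1,h}^2=(\Phi^{n+\half},\varrho^{n+1}-\varrho^n)_{0,h}.
\]
Insert $\Phi^{n+\half}=g_0+\frac\kappa2(\varrho^{n+1}+\varrho^n)
+\frac12(\Psi^n-\Psi^{n+1})$ and use \eqref{Psi}.
\end{proof}

\subsection{Space discrete operators}
Let $A_h:=I-\iii\frac\tau2\Delta_h$ and $B_h:=2A_h^{-1}-I$. Their symbols are
$\sA_k:=1+\iii\mu_k$ and $\sB_k:=\bar\sA_k/\sA_k$. For odd $f,f'$ define
\[
Q(f,f'):=\sum_{k,l\ne0}Q_{kl}\,\hat f_k\,\overline{\hat f'_l}\,e^{\iii(k-l)x},
\qquad Q_{kl}:=\frac{-\iii\,(\mu_k-\mu_l)}{1+\mu_k\mu_l}.
\]
This form is Hermitian, and $Q(f):=Q(f,f)$ is real and even.
\begin{lem}\label{Lsymb}
For all $k,l$ we have $\beta_{k+l}\le2\beta_k\beta_l$. For $k,l\ne0$,
\begin{equation}\label{symb}
\tau\beta_k\le C\,\frac{\mu_k}{\alpha_k},\qquad
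|Q_{kl}|\le C\,\beta_{k-l},\qquad
\frac{\mu_k}{\alpha_k}\,\beta_l\,|Q_{kl}|\le C\,\beta_{k-l}.
\end{equation}
\end{lem}
\begin{proof}
The first claim follows from \eqref{lambda}. For $k\ne0$ we have
$\mu_k\ge\tau/5$, which gives the first bound in \eqref{symb}. Let
$\mu_+\ge\mu_-$ be the numbers $\mu_k,\mu_l$ in order, and let
$\beta_+:=\max\{\beta_k,\beta_l\}$. Then $|Q_{kl}|\le\mu_+/(1+\mu_+\mu_-)$.

If $\mu_+\le4\mu_-$, then $(1+\mu_+)|Q_{kl}|\le C$, and both remaining bounds
hold. Otherwise \eqref{lambda} gives $\beta_{k-l}\ge\beta_+/4$, while
\[
|Q_{kl}|\le\min\{\mu_+,5/\tau\}\le5\beta_+,\qquad\mu_-|Q_{kl}|\le1.
\]
This proves the second bound. The left side of the third is at most $\beta_+$
if $\mu_k=\mu_-$, and at most $(1+\mu_-)|Q_{kl}|\le6\beta_+$ if $\mu_l=\mu_-$.
\end{proof}

\subsection{A one-step form of the method}
For a pair $X=(W,P)$ define $\Phi$, $M$ and $F$ by
\begin{equation}\label{PMF}
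\Phi=g(|W|^2)+\kappa\,Q(W)+P,\qquad A_hM=W+\iii\tfrac\tau2\,F,\qquad F=\Phi M,
\end{equation}
and set
\[
\DD X:=(B_hW,-P),\qquad
\GG(X):=\big(\iii A_h^{-1}F,\ -\kappa\,\tau\,\Ree Q(\Delta_hM+\tfrac12F,F)\big).
\]
The operator $\DD$ is an isometry for every norm $\tn{\cdot}_\omega$.
\begin{lem}\label{Lform}
Let $P^n:=\Psi^n-\kappa\,Q(W^n)$ and $X^n:=(W^n,P^n)$. For arbitrary $W^n$ and
$\Phi^{n+\half}$, the step \eqref{RFD2}--\eqref{RFD3} is equivalent to
\begin{equation}\label{onestep}
X^{n+1}=\DD X^n+\tau\,\GG(X^n).
\end{equation}
\end{lem}
\begin{proof}
At $X=X^n$ we have $\Phi=\Phi^{n+\half}$ and $M=\frac12(W^{n+1}+W^n)$, which
gives the first component. Since $W^{n+1}-W^n=\iii\tau(\Delta_hM+F)$ and
$\Phi$ is real,
\[
|W^{n+1}|^2-|W^n|^2=2\tau\Ree(\iii\bar M\Delta_hM)
=2\,Q(M)+\tfrac{\tau^2}{2}\,Q(\Delta_hM).
\]
The last equality holds because both sides have the symbol
$-2\iii(\mu_k-\mu_l)$. By the parallelogram law,
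\[
Q(W^{n+1})+Q(W^n)=2\,Q(M)+\tfrac{\tau^2}{2}\,Q(\Delta_hM+F).
\]
Subtracting and using \eqref{Psi}, we obtain
$P^{n+1}+P^n=-\kappa\tau^2\Ree Q(\Delta_hM+\frac12F,F)$.
\end{proof}

\begin{lem}\label{LG}
Let $\omega$ be an algebra weight and let $\varpi$ be $\omega$-moderate.
Suppose that $\tn{X}_\omega\le R$ and $\tau\|\Phi\|_{[\omega]}\le1$. Then
\[
\tn{\GG'(X)Z}_\varpi\le C_R\tn{Z}_\varpi,\qquad
\tn{\GG''(X)(Z,Z')}_\varpi\le C_R\tn{Z}_\varpi\tn{Z'}_\omega,
\]
and the derivatives $\dot\Phi,\dot M,\dot F$ of $\Phi,M,F$ in the direction
$Z$ satisfy
\[
\|\dot\Phi\|_{[\varpi/\beta]}+\|\dot M\|_{[\varpi\alpha]}
+\|\dot F\|_{[\varpi/\beta]}\le C_R\tn{Z}_\varpi.
\]
The constant $C_R$ depends only on $R$ and $g_0$.
\end{lem}
\begin{proof}
Lemma~\ref{Lsymb} gives the following bounds, and the same bounds with the
roles of $\varpi$ and $\omega$ exchanged on the right:
\begin{align*}
\|f\bar f'\|_{[\varpi/\beta]}+\|Q(f,f')\|_{[\varpi/\beta]}
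&\le C\,\|f\|_{[\varpi]}\,\|f'\|_{[\omega]},\\
\|ff'\|_{[\varpi/\beta]}&\le C\,\|f\|_{[\varpi/\beta]}\,\|f'\|_{[\omega\alpha]},\\
\tau\|Q(f,f')\|_{[\varpi/\beta]}
&\le C\,\|f\|_{[\varpi\tau\alpha/\mu]}\,\|f'\|_{[\omega/\beta]}.
\end{align*}
The arguments of $Q$ are odd, so the weight $\tau\alpha/\mu$ is not needed at
$k=0$. The first bound in \eqref{symb} gives
\[
\|\Delta_hM+\tfrac12F\|_{[\varpi\tau\alpha/\mu]}
\le C\big(\|M\|_{[\varpi\alpha]}+\|F\|_{[\varpi/\beta]}\big).
\]
Finally, $M=A_h^{-1}(I-\iii\frac\tau2\Phi A_h^{-1})^{-1}W$. The inverse has
norm at most $2$ in $\|\cdot\|_{[\varpi]}$ and in $\|\cdot\|_{[\omega]}$, and
\[
\|A_h^{-1}f\|_{[\varpi\alpha]}\le\sqrt2\,\|f\|_{[\varpi]},\qquad
\tau\|\dot\Phi\|_{[\varpi]}\le\|\dot\Phi\|_{[\varpi/\beta]}.
\]
Hence $\Phi$, $M$, $F$ and $\GG$ are built, in this order, from bounded linear
and bilinear maps and one bounded inverse. The chain rule gives the claims.
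\end{proof}

\section{Discretization Errors}\label{Section3}
In this section $\kappa=-1$, $u$ is a smooth solution, and the mesh runs
through a sequence with
\begin{equation}\label{mesh}
\tau\to0,\qquad\tau/h\to r\in(0,\infty].
\end{equation}
In particular $h=O(\tau)$. By Lemma~\ref{Lint}, all derivatives of $u$ are
bounded for $t\ge0$. We put $u^n:={\sf I}_hu(t_n)$ and $X_*^n:=(u^n,0)$.

For $0\le k\le J+1$ let $d_k(l):=\big||l|-k\big|$. We write $f=O_k(a)$ if, for
every $q$ and all sufficiently small $\tau$,
$\|f\|_{[(1+d_k)^q]}\le C_q\,a$. We write $f=o_k(a)$ if $C_q$ can be replaced
by a quantity tending to zero. Then $O_0(a)\,O_k(a')=O_k(aa')$, and a Fourier
multiplier bounded by $a$ times a polynomial in $d_k$ maps $O_k(a')$ to
$O_k(aa')$. From \eqref{lambda} we get
$|\mu_l-\mu_k|\le\tau^{1/2}(1+d_k(l))^2\min\{\alpha_k,\alpha_l\}$, so that
\begin{equation}\label{slow}
(\alpha_l/\alpha_k)^{\pm1},\ (\beta_l/\beta_k)^{\pm1},\ (\sA_l/\sA_k)^{\pm1}
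=1+O\big(\tau^{1/2}(1+d_k(l))^2\big).
\end{equation}

\subsection{Consistency with the Schr\"odinger equation}
Let $\Phi_*,M_*,F_*$ be the values of \eqref{PMF} at $X_*^n$. Since
$|Q_{kl}|\le\mu_k+\mu_l$, the form $Q$ maps two $O_0(1)$ functions to an
$O_0(\tau)$ function. Hence $\Phi_*=O_0(1)$, and the Neumann series gives
$M_*=O_0(1)$. As $M_*-u^n=\iii\frac\tau2(\Delta_hM_*+F_*)$, we obtain
\[
\Phi_*=g(|u^n|^2)+O_0(\tau),\quad M_*=u^n+O_0(\tau),\quad
F_*=g(|u^n|^2)u^n+O_0(\tau).
\]
Taylor's formula now yields, uniformly in $n$,
\begin{equation}\label{consist}
\DD X_*^n+\tau\,\GG(X_*^n)=X_*^{n+1}+O_0(\tau^2).
\end{equation}

\subsection{Consistency with the parasitic system}
The linearized step is $L^n:=\DD+\tau\GG'(X_*^n)$. For $Z=(v,p)$ and
$(v^+,p^+):=L^nZ$, put
\begin{equation}\label{psi}
\psi:=p+2\kappa\Ree Q(v,u^n),\qquad\psi^+:=p^++2\kappa\Ree Q(v^+,u^{n+1}).
\end{equation}
Differentiating \eqref{PMF} and \eqref{onestep} gives
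\begin{gather}
\dot\Phi=\psi+2\kappa\Ree(\bar u^nv),\qquad
\dot F=\dot\Phi M_*+\Phi_*\dot M,\qquad A_h\dot M=v+\iii\tfrac\tau2\dot F,
\label{lin1}\\
v^+=B_hv+\iii\tau A_h^{-1}\dot F=2\dot M-v=v+\iii\tau(\Delta_h\dot M+\dot F),
\label{lin2}\\
p^++p=-\kappa\tau^2\Ree\big[Q(\Delta_h\dot M+\tfrac12\dot F,F_*)
+Q(\Delta_hM_*+\tfrac12F_*,\dot F)\big].\label{lin3}
\end{gather}
The weight $(1+d_k)^q$ is $(1+|\cdot|)^q$-moderate. So, by Lemma~\ref{LG} and
\eqref{slow}, if $v=O_k(1)$ and $p=O_k(\beta_k)$, then
\begin{equation}\label{sizes}
\psi,\ \dot\Phi,\ \dot F=O_k(\beta_k),\qquad\dot M=O_k(\alpha_k^{-1}).
\end{equation}
At high wave numbers, $-L^n$ is an Euler step for \eqref{PS}.
\begin{lem}\label{LEuler}
Suppose that $\zeta_k:=2/(\tau\mu_k)$ stays bounded, $v=O_k(1)$ and
$p=O_k(\tau^{-1})$. Then
\begin{align*}
-v^+&=v+\tau\big(\iii\zeta_kv-\tfrac{\zeta_k}{2}\,u^n\,\tau\psi\big)+O_k(\tau^2),\\
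-\tau\psi^+&=\tau\psi+4\kappa\tau\Ree(\bar u^nv)+O_k(\tau^2).
\end{align*}
\end{lem}
\begin{proof}
Here $\lambda_k^{1/2}\ge c/\tau$ and $c/\tau\le\beta_k\le1/\tau$. We claim that
\[
\sA_l^{-1}=-\iii\tfrac{\tau}{2}\zeta_k+O\big(\tau^2(1+d_k(l))^2\big).
\]
If $d_k(l)\le\frac12\lambda_k^{1/2}$, this follows from
$|\sA_l^{-1}+\iii\mu_l^{-1}|\le\mu_l^{-2}$ and
$|\mu_l^{-1}-\mu_k^{-1}|\le C\tau^2d_k(l)$. Otherwise $\tau d_k(l)\ge c$ and
the claim is trivial. By \eqref{lin1} and \eqref{sizes},
$\tau\dot F=u^n\tau\psi+O_k(\tau)$. Since $B_h=2A_h^{-1}-I$, the first formula
follows from \eqref{lin2}.

Next linearize \eqref{Psi} at $X_*^n$. By \eqref{consist}, the image of $u^n$
is $u^{n+1}+O_0(\tau^2)$, and the error term changes $Q(v^+,u^{n+1})$ by
$O_k(\tau)$. Therefore
\[
\psi^++\psi=2\kappa\Ree(\bar u^{n+1}v^+-\bar u^nv)+O_k(\tau)
=-4\kappa\Ree(\bar u^nv)+O_k(\tau).\qedhere
\]
\end{proof}

\section{The Parasitic System}\label{Section4}
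In this section $\kappa=-1$ and $r\in(0,\infty]$ is fixed, with $r^{-2}=0$
for $r=\infty$. The linearization of \eqref{NLS} at $u$ is
\begin{equation}\label{LNLS}
z_t=\iii z_{xx}+\iii g(|u|^2)z+2\iii\kappa\Ree(\bar uz)\,u,
\qquad z(t)\in\XX^0.
\end{equation}
Let $S_{x,\zeta}(t,t')$ be the propagator of \eqref{PS} with coefficient
$u(\cdot,x)$. We measure it in the norm
$|(w,\chi)|_\zeta:=|w|+(1+\zeta)|\chi|$.

\subsection{The growth rate}
Let $0<\eps<\gamma$. A smooth solution $u$ is
\emph{$(\gamma,\eps)$-admissible} if the following hold for all
$t\ge t'\ge0$.
\begin{itemize}
\item[(A1)] Solutions of \eqref{LNLS} satisfy
$\|z(t)\|_{L^2}\le Ce^{\eps(t-t')}\|z(t')\|_{L^2}$.
\item[(A2)] $|S_{x,\zeta}(t,t')|_\zeta\le Ce^{(\gamma+\eps)(t-t')}$, uniformly
in $x$ and in $\zeta\ge r^{-2}$.
\item[(A3)] There are $x_\circ$, $\zeta_\circ>r^{-2}$ and $\sigma\in\cset$,
$|\sigma|=1$, such that the solution
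$(w,\chi)=S_{x_\circ,\zeta_\circ}(t,0)(\sigma,0)$ satisfies
$|w(t)|\ge c\,e^{(\gamma-\eps)t}$.
\end{itemize}

A smooth solution $\us$ is \emph{relatively periodic} if
$\us(t+T_\star)=e^{\iii\vartheta}\us(t)$ for some $T_\star>0$ and
$\vartheta\in\rset$. Its orbit
$\Sigma:=\{e^{\iii\theta}\us(t):\theta,t\in\rset\}$ is compact. We call it
\emph{stable} if it has the following two properties.
\begin{itemize}
\item[(S1)] For every $\delta>0$, smooth solutions starting close enough to
$\us(0)$ in $\XX^1$ stay within $L^2$ distance $\delta$ of $\Sigma$ for all
$t\ge0$.
\item[(S2)] For $u=\us$, solutions of \eqref{LNLS} satisfy
$\|z(t)\|_{L^2}\le C(1+t-t')\|z(t')\|_{L^2}$.
\end{itemize}
Let $G_{x,\zeta}$ be the propagator $S_{x,\zeta}(T_\star,0)$ of $\us$,
followed by the rotation $w\mapsto e^{-\iii\vartheta}w$. With $\rho$ denoting
the spectral radius, the \emph{parasitic exponent} of $\us$ is
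\[
\gamma(\us,r):=T_\star^{-1}\sup\big\{\log\rho(G_{x,\zeta}):\
x\in[0,\pi],\ \zeta\ge r^{-2}\big\}.
\]

\begin{lem}\label{Lrobust}
Let $\us$ be stable and relatively periodic, and let
$0<\eps<\gamma:=\gamma(\us,r)$. Then all smooth solutions starting in some
neighborhood of $\us(0)$ in $\XX^3$ are $(\gamma,\eps)$-admissible.
\end{lem}
\begin{proof}
\PART{1} With $y:=(1+\zeta)\chi+4\Imm(\bar uw)$, the system \eqref{PS} becomes
\[
w_t=\iii\zeta w-\tfrac{\zeta}{2(1+\zeta)}\,u\,\big(y-4\Imm(\bar uw)\big),\qquad
y_t=-4\Ree(\bar uw)+4\Imm(\bar u_tw).
\]
Apart from the rotation $\iii\zeta w$, the coefficients are bounded uniformly
in $\zeta\ge0$. So, on intervals of bounded length, $S_{x,\zeta}$ is bounded
in $|\cdot|_\zeta$ and is a locally Lipschitz function of
$(u,u_t)\in L^\infty$, uniformly in $x$ and $\zeta$. In particular $\gamma$ is
finite. The Schur form of the uniformly bounded $3\times3$ matrices
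$G_{x,\zeta}$ gives, for solutions on $\Sigma$,
\begin{equation}\label{Schur}
|S_{x,\zeta}(t,t')|_\zeta\le C\,(1+t-t')^2\,e^{\gamma(t-t')},
\qquad\zeta\ge r^{-2}.
\end{equation}

By continuity of $\rho$ there are $x_\circ$ and $\zeta_\circ>r^{-2}$ with
exponent $\gamma_\circ>\gamma-\eps$. The matrix $G_{x_\circ,\zeta_\circ}$
preserves the nondegenerate form \eqref{Lorentz}. Its spectrum is therefore
invariant under inversion, and the moduli of its eigenvalues are
$e^{\gamma_\circ T_\star}$, $1$ and $e^{-\gamma_\circ T_\star}$. Thus, at
each point of $\Sigma$, the space $\cset\times\rset$ splits into an expanding
line and a plane of solutions that are bounded forward in time. The splitting
is invariant, is determined by the point, and depends continuously on it. The
plane contains the contracting eigenvector, on which \eqref{Lorentz} vanishes,
so it differs from $\{\chi=0\}$. Choose $\sigma$ such that $(\sigma,0)$ lies
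outside the plane at $\us(0)$.

\PART{2} Fix a large $T_1$. If $u_0$ is close to $\us(0)$ in $\XX^3$, then by
(S1) each $u(jT_1)$ is close in $L^2$ to some $f_j\in\Sigma$, with
$f_0=\us(0)$. Apply Gronwall's inequality in $L^2$ and interpolate with the
$H^3$ bound of Lemma~\ref{Lint}. On $[jT_1,(j+1)T_1]$, $u$ and $u_t$ are then
close in $L^\infty$ to the solution starting from $f_j$ and its derivative,
and that solution ends close to $f_{j+1}$. This is uniform in $j$.

The propagators of \eqref{LNLS} and \eqref{PS} over these intervals are thus
close to those on $\Sigma$. If $T_1$ is so large that the polynomial factors
in (S2) and \eqref{Schur} are below $\frac12e^{\eps T_1}$, then (A1) and (A2)
follow.

For (A3), decompose a vector as $e_++e_0$ according to the splitting at $f_j$.
On $\Sigma$, the propagator over time $T_1$ multiplies $|e_+|$ by at least
$ce^{\gamma_\circ T_1}$ and $|e_0|$ by at most $C$. Take a cone
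$|e_0|\le K|e_+|$ containing $(\sigma,0)$. For large $T_1$ and a small enough
neighborhood, the propagator of $u$ maps the cone at $f_j$ into the cone at
$f_{j+1}$ and multiplies $|e_+|$ there by at least $e^{(\gamma-\eps)T_1}$.
Since $|w|^2=1+\zeta_\circ\chi^2/8$ along our solution, $|w|$ controls the
whole vector, and (A3) follows.
\end{proof}

\begin{lem}\label{LLyap}
Let $\us$ be relatively periodic and let $Y$ be $\XX^0$ or $\XX^1$. Let $\LL$
be a smooth functional on $Y$ that is invariant under phase rotations and
constant along smooth solutions. Suppose that $\LL'(\us(0))=0$ and that
$\LL''(\us(0))$ is coercive on a closed complement of
$\operatorname{span}_\rset\{\iii\us(0),\partial_t\us(0)\}$. Then $\us$ is
stable.
\end{lem}
\begin{proof}
Differentiating the invariance of $\LL$ shows that all points of $\Sigma$ are
critical and that \eqref{LNLS} conserves the Hessian. So, at each point of
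$\Sigma$, the tangent space lies in the kernel of the Hessian, and the Hessian
is uniformly coercive modulo that space. Taylor's formula at the nearest point
of $\Sigma$ shows that $\LL-\LL(\us(0))$ is comparable to
$\operatorname{dist}_Y(\cdot,\Sigma)^2$ near $\Sigma$. This gives (S1).

The period map of \eqref{LNLS}, followed by $e^{-\iii\vartheta}$, is the
identity on the tangent space and preserves an equivalent norm on the quotient.
Its positive and negative powers therefore grow at most linearly in $Y$.
For $Y=\XX^0$ this is (S2). For $Y=\XX^1$, the flow preserves
$\Imm\int z\bar z'dx$, so the same bound holds in $\XX^{-1}$ by duality, and in
$\XX^0$ by interpolation.
\end{proof}

\subsection{The ground state}
For $g_0>1$, the functional $\LL(u):=E(u)-g_0\|u\|_{L^2}^2$ has a negative
minimum on $\XX^1$. It is attained at a smooth function $\varphi$ that is
positive on $(0,\pi)$ and solves $\varphi''+(g_0-\varphi^2)\varphi=0$.
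\begin{proposition}\label{Pground}
The stationary solution $\varphi$ is stable. With $c_s:=\sqrt2\max\varphi$,
\[
\gamma(\varphi,r)=
\begin{cases}
0,&c_sr\le1,\\
r^{-2}\sqrt{c_s^2r^2-1},&1<c_sr<\sqrt2,\\
c_s^2/2,&c_sr\ge\sqrt2.
\end{cases}
\]
\end{proposition}
\begin{proof}
Let $L_-:=-\partial_x^2-g_0+\varphi^2$. Since $L_-\varphi=0$ and $\varphi>0$,
this operator is nonnegative with kernel $\rset\varphi$. Half the Hessian of
$\LL$ is the quadratic form of $L_-+2\varphi^2$ on real parts and of $L_-$ on
imaginary parts. Hence Lemma~\ref{LLyap} applies with $Y=\XX^1$. The system
\eqref{PS} has constant coefficients, with eigenvalues $0$ and
$\pm(2\zeta\varphi(x)^2-\zeta^2)^{1/2}$. Maximizing over $x$ and
$\zeta\ge r^{-2}$ gives the formula.
\end{proof}

\subsection{Small periodic solutions}
For every $r>0$, however small, and for every $g_0$, a third order resonance
makes the exponent of a suitable small solution positive.
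\begin{proposition}\label{Psmall}
Let $N\ge2$ be an integer with $\zeta_*:=N^2-2+g_0>r^{-2}$. For all small
$\delta>0$ there is a stable, relatively periodic solution
\[
\us=\delta\,e^{\iii(g_0-7\delta^2/4)t}\,V,\qquad
V=e^{-\iii t}\sin x+e^{-\iii N^2t}\sin Nx+O(\delta^2),
\]
with $\gamma(\us,r)>0$. Here $V$ is $2\pi$-periodic in $t$, and the remainder
is $O(\delta^2)$ together with all its derivatives.
\end{proposition}
\begin{proof}
\PART{1} \emph{Existence.} We seek
$V=\sum_{\ell\in\zset,\,j\ge1}V_{\ell j}e^{\iii\ell t}\sin jx$ with real
coefficients and finite norm $\sum e^{|\ell|+j}|V_{\ell j}|$. The map
${\mathcal N}(V):=(|V|^2-\frac74)V$ is smooth on this space. Equation
\eqref{NLS} reads
$(\ell+j^2)V_{\ell j}=-\delta^2{\mathcal N}(V)_{\ell j}$, that is,
\begin{equation}\label{LS}
V_{\ell j}+\tfrac{\delta^2}{\ell+j^2}\,{\mathcal N}(V)_{\ell j}=0
\quad(\ell\ne-j^2),\qquad{\mathcal N}(V)_{-j^2,j}=0\quad(j\ge1).
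\end{equation}
Given $k_1-k_2+k_3=k$, we have $k_1^2-k_2^2+k_3^2=k^2$ if and only if
$k\in\{k_1,k_3\}$. Hence, for $V=\sum q_je^{-\iii j^2t}\sin jx$ with
$q_j\in\cset$,
\[
{\mathcal N}(V)_{-j^2,j}=\Big(\sum_{j'}|q_{j'}|^2-\tfrac14|q_j|^2-\tfrac74\Big)q_j.
\]
This vanishes when $q_1=q_N=1$ and all other $q_j$ are zero. Its derivative
${\mathcal H}$ at that point is
\[
({\mathcal H}z)_j=2\Ree(z_1+z_N)-\tfrac12\Ree z_j\quad(j=1,N),\qquad
({\mathcal H}z)_j=\tfrac14z_j\quad(j\ne1,N),
\]
which is invertible on real sequences. At $\delta=0$ the derivative of
\eqref{LS} is block triangular, with diagonal blocks $I$ and ${\mathcal H}$.
The implicit function theorem gives $V$.

\PART{2} \emph{Stability.} Identify $\XX^0$ with the sine coefficients. Let
${\mathcal M}$ be the time-$2\pi$ map of
$z_t=\iii z_{xx}-\iii\delta^2{\mathcal N}'(V)z$. Since the free flow is
$2\pi$-periodic, Duhamel's formula gives, in operator norm,
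\[
{\mathcal M}-I=-2\pi\delta^2\big(\iii{\mathcal H}+O(\delta^2)\big).
\]
The operator $\iii{\mathcal H}$ is Fredholm, with range of real codimension
two. So, for small $\delta$, the ${\mathcal M}$-invariant linear functionals
form a space of dimension at most two.

Put $\II_0(q):=\sum|q_j|^2$ and, for $j=1,N$,
\[
\II_j(q):=\tfrac{2}{\pi^2\delta^2}\big((-1)^jD_j(\delta q)-2\big).
\]
The Picard series of the monodromy matrix converges on all of $L^2$ and gives
\[
(-1)^jD_j(u)=2+\tfrac12\Big|\int_0^{2\pi}u\,e^{\iii jx}\,dx\Big|^2
+O(\|u\|_{L^2}^4).
\]
Thus $\II_j(q)=|q_j|^2+O(\delta^2)$ in $C^2$ on bounded sets. The three
functionals are invariant under phase rotations and conserved by
$q=u/\delta$. Their differentials at $V(0)$ are therefore
${\mathcal M}$-invariant. Up to $O(\delta^2)$, these differentials are
$2\Ree(z_1+z_N)$, $2\Ree z_1$ and $2\Ree z_N$. Consequently
$\II_0'=a_1\II_1'+a_N\II_N'$ at $V(0)$, with $a_j=1+O(\delta^2)$. The functional
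\[
\LL:=\II_0-\sum_{j=1,N}a_j\II_j+\sum_{j=1,N}\big(\II_j-\II_j(V(0))\big)^2
\]
is critical at $V(0)$, and half its Hessian is
\[
\sum_{j\ne1,N}|z_j|^2+4(\Ree z_1)^2+4(\Ree z_N)^2+O(\delta^2)\|z\|_{L^2}^2.
\]
This is coercive on $\{\Imm z_1=\Imm z_N=0\}$. That subspace is a complement of
the span of $\iii V(0)$ and $V_t(0)$, because $(\Imm z_1,\Imm z_N)$ tends to
$(1,1)$ and to $(-1,-N^2)$ on these two vectors. Lemma~\ref{LLyap} applies
with $Y=\XX^0$.

\PART{3} \emph{A dichotomy.} Put $D:=N^2-1$, $\ell_*:=N^2-2$,
$f:=\sin^2x\,\sin Nx$ and
\[
\Gamma:=\tfrac{\zeta_*}{2D^2}\,f-(\ell_*-\partial_x^2)^{-1}f.
\]
Both $\sin Nx$ and $\sin(N+2)x$ occur in $f$, so $f$ is not an eigenfunction
of $\partial_x^2$ and $\Gamma\not\equiv0$. Fix $x$ with $\Gamma(x)\ne0$.
After removing the phase factor of $\us$ from $w$, the matrix $G_{x,\zeta}$ is
the monodromy matrix of
\begin{equation}\label{PSrot}
w_t=\iii\nu w-\tfrac{\zeta\delta}{2}\,V\chi,\qquad
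\chi_t=-4\delta\Ree(\bar Vw),\qquad\nu:=\zeta-g_0+\tfrac74\delta^2.
\end{equation}
It equals $I$ at $(\delta,\zeta)=(0,\zeta_*)$. Near that point its logarithm
lies in the Lie algebra of \eqref{Lorentz}, so it has the form
\[
(w,\chi)\mapsto\big(\iii\theta w+\tfrac\zeta8\,a\,\chi,\ \Ree(\bar aw)\big),
\]
with $\theta\in\rset$ and $a\in\cset$ continuous in $(\delta,\zeta)$. At
$\delta=0$ we have $\theta=2\pi(\zeta-\zeta_*)$. So there are
$\zeta_\delta\to\zeta_*$ at which $\theta=0$. If $a\ne0$ there, the logarithm
has the positive eigenvalue $|a|(\zeta_\delta/8)^{1/2}$, and
$\gamma(\us,r)>0$. Otherwise $G_{x,\zeta_\delta}=I$.

\PART{4} \emph{Exclusion of the second case.} Suppose that
$G_{x,\zeta_\delta}=I$ along a sequence $\delta\to0$. Then all solutions of
\eqref{PSrot} are $2\pi$-periodic. Denote Fourier coefficients in $t$ by
subscripts. The solution space has real dimension three, so some nonzero
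solution has $w_{\ell_*}=0$. For this solution,
\begin{equation}\label{solv}
(V\chi)_{\ell_*}=0,\qquad
w_\ell=\frac{\iii\zeta_\delta\,\delta}{2(\ell-\nu)}\,(V\chi)_\ell
\quad(\ell\ne\ell_*).
\end{equation}
Since $\nu\to\ell_*$, we have $\|w\|\le C\delta\|\chi\|$ and
$\|\chi-\chi_0\|\le C\delta\|w\|$ in $L^2(0,2\pi)$. Hence $\chi_0\ne0$, and we
normalize $\chi_0=1$. Then \eqref{solv} and the equation for $\chi$ give, in
turn,
\begin{align*}
w&=-\tfrac{\iii\zeta_*\delta}{4D}\,
\big(2e^{-\iii t}\sin x+e^{-\iii N^2t}\sin Nx\big)+o(\delta),\\
\chi&=1+\tfrac{\zeta_*\delta^2}{D^2}\,\sin x\,\sin Nx\,\cos Dt+o(\delta^2).
\end{align*}
By \eqref{LS}, $V_{\ell_*}=-\delta^2(\ell_*-\partial_x^2)^{-1}f+O(\delta^4)$.
As $\ell_*=D-1$, we conclude that
$(V\chi)_{\ell_*}=\delta^2\Gamma(x)+o(\delta^2)$. This contradicts
\eqref{solv}.
\end{proof}

\section{Stability and Instability}\label{Section5}
\subsection{Stability of the (RFD) method}
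\begin{thm}\label{Tfoc}
If $\kappa=1$, then $|W^n|_{1,h}\le|W^0|_{1,h}+\|W^0\|_{0,h}^3$ for all $n$,
$\tau$ and $h$.
\end{thm}
\begin{proof}
By Lemma~\ref{Lcons} and the inequality
$\max_j|W_j|^2\le2\|W\|_{0,h}|W|_{1,h}$,
\[
|W^n|_{1,h}^2-\|W^0\|_{0,h}^3\,|W^n|_{1,h}\le E_h(W^n)\le E_h(W^0)
\le|W^0|_{1,h}^2.\qedhere
\]
\end{proof}

\begin{thm}\label{TCFL}
Let $\kappa=-1$, $|W^0|_{1,h}\le R$ and $r:=\tau/h$. There are $c,C>0$,
depending only on $R$ and $g_0$, such that for $r\le c$ and
$t_n\le c\,r^{-1/2}$,
\[
0\le E_h(W^n)-E_h(W^0)\le C\,(r^2+r\,t_n^2),\qquad|W^n|_{1,h}\le C.
\]
\end{thm}
\begin{proof}
By \eqref{energy} it suffices to prove that
$\|\Psi^n\|_{0,h}\le C(r+r^{1/2}t_n)$. Assume inductively that
$\|\Psi^j\|_{0,h}\le1$ for $j\le n$, and consider \eqref{PMF} at one of these
steps. By \eqref{energy}, the quantities $|W|_{1,h}$, $\|W\|_{[1]}$ and
$\|\Phi\|_{0,h}$ are bounded. Since $\sum_k\alpha_k^{-2}\le C\tau^{-1/2}$,
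\[
\|M\|_{[1]}\le\|W\|_{[1]}+C\tau^{3/4}\|\Phi\|_{0,h}\|M\|_{[1]}.
\]
As $\tau\le2r$ is small, $\|M\|_{[1]}$ and $\|F\|_{0,h}$ are bounded. So is
$\|W^{n+1}\|_{[1]}$, because $W^{n+1}=2M-W^n$ at step $n$.

The $k$th Fourier coefficient of
$\Delta_hM+\frac12F=\Delta_hA_h^{-1}W+\frac12(\iii\tau\Delta_hA_h^{-1}+I)F$ is
bounded by
\[
\big(\lambda_k^{1/2}|\sA_k|^{-1}+2\big)\,y_k,\qquad
y_k:=\lambda_k^{1/2}|\hat W_k|+|\hat F_k|,\qquad\textstyle\sum_ky_k^2\le C.
\]
Let $a_+\ge a_-\ge2/\pi$ be the numbers $\lambda_k^{1/2},\lambda_l^{1/2}$ in
order, and let $\xi:=\tau a_+\le2r$. Then $\lambda_k^{1/2}|\sA_k|^{-1}$ is at
most $a_-$ or at most $2/\xi$, and
$\tau|Q_{kl}|\le2\xi^2/(4+\xi^2a_-^2)$. Therefore
\[
\tau|Q_{kl}|\big(\lambda_k^{1/2}|\sA_k|^{-1}+2\big)
\le\frac{C\,\xi}{1+\xi a_-}\le C\min\{r,a_-^{-1}\}.
\]
As a function of the lower of the two wave numbers, the right side has
$\ell^2$ norm at most $Cr^{1/2}$. The Cauchy--Schwarz inequality in that wave
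number and Young's inequality give
\[
\tau\,\|Q(\Delta_hM+\tfrac12F,F)\|_{0,h}\le C\,r^{1/2}.
\]
Also $|Q_{kl}|\le ra_+$, whence
$\|Q(f)\|_{0,h}\le2r\,|f|_{1,h}\|f\|_{[1]}$. Thus $\|P^0\|_{0,h}\le Cr$, and
Lemma~\ref{Lform} yields $\|P^{n+1}\|_{0,h}\le C(r+r^{1/2}t_{n+1})$. Using
\eqref{energy} once more,
\[
\|\Psi^{n+1}\|_{0,h}\le\|P^{n+1}\|_{0,h}+Cr\,|W^{n+1}|_{1,h}
\le C(r+r^{1/2}t_{n+1})+Cr\,\|\Psi^{n+1}\|_{0,h}.
\]
For small $c$ the last term is absorbed and the resulting bound is at most
one. This closes the induction.
\end{proof}

\subsection{Estimation of the linearized scheme}
In this subsection and the next, $\kappa=-1$, the meshes satisfy \eqref{mesh},
and $u$ is $(\gamma,\eps)$-admissible. Fix $s\ge1$ and $b\in(0,\frac12]$. For
$\eta\in[\tau^s,\tau^b]$, let $n_\eta$ be the largest $n$ with
$\eta e^{\gamma t_n}\le\tau^b$. For $0\le n\le n_\eta$ define
\[
H_n:=\tau^b\eta^{-1}e^{-\gamma t_n}\in[1,\tau^{b-s}],\qquad
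\omega^n_k:=\min\big\{H_n,\ (1+\tau^{1/2}|k|)^{2s}\big\}.
\]
These are algebra weights, nonincreasing in $n$. For any fixed $c>0$ and small
$\tau$,
\begin{equation}\label{saturate}
\omega^n_k=H_n\quad\text{whenever }|k|\ge c/\tau.
\end{equation}
The decay of the weights compensates the growth of the high modes, so in these
norms the linearized scheme grows only slowly.

\begin{proposition}\label{Plin}
For small $\tau$, all $\eta\in[\tau^s,\tau^b]$ and $0\le n'<n\le n_\eta$,
\[
\tn{L^{n-1}\cdots L^{n'}Z}_{\omega^n}
\le C\,e^{2\eps(t_n-t_{n'})}\,\tn{Z}_{\omega^{n'}},
\]
with $C$ independent of $\eta$.
\end{proposition}
\begin{proof}
\PART{1} \emph{Reduction to single modes.} By Lemma~\ref{LG}, each step has
norm at most $1+C\tau$. So it suffices to find $T_0$ such that, for small
$\tau$, the norm is at most $e^{2\eps T_0}$ when
$n-n'=\lceil T_0/\tau\rceil$. The norms are weighted $\ell^1$ norms, so we need
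only consider
\[
Z=(e^{\iii\theta}\sin kx,\,0)\qquad\text{or}\qquad Z=(0,\,\beta_k\cos kx),
\]
for which $\tn{Z}_{\omega^{n'}}=\omega^{n'}_k$. Let $Z^j=(v^j,p^j)$,
$n'\le j\le n$, be the iterates.

Apply Lemma~\ref{LG} with $\omega=(1+|\cdot|/\Lambda)^q$ and
$\varpi=(1+d_k/\Lambda)^q$. For $\Lambda=\Lambda(q)$ large,
$\tn{X_*^j}_\omega$ is bounded independently of $q$ and $j$. Hence
\begin{equation}\label{crude}
\tn{Z^j}_{(1+d_k/\Lambda)^q}\le e^{C_*(T_0+1)},
\end{equation}
where $C_*$ does not depend on $q$. In particular, for fixed $T_0$,
$v^j=O_k(1)$ and $p^j=O_k(\beta_k)$.

Let ${\mathfrak n}(v,p):=\|v\|_{0,h}+\|\beta^{-1}p\|_{0,h}$, where $\beta$ acts
as a Fourier multiplier. Fix $q\ge C_*/\eps$. By \eqref{crude}, the modes with
$d_k>\Lambda e^{\eps(T_0+1)}$ contribute at most one to $\tn{Z^n}_1$. The
Cauchy--Schwarz inequality for the other modes gives
$\tn{Z^n}_1\le1+C_1e^{\eps T_0/2}{\mathfrak n}(Z^n)$. Since
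$\omega_l^n\le\omega_k^n(1+\tau^{1/2}d_k(l))^{2s}$, it follows that
\begin{equation}\label{l1l2}
\tn{Z^n}_{\omega^n}\le\omega^n_k\,
\big(1+C_1e^{\eps T_0/2}\,{\mathfrak n}(Z^n)+o(1)\big).
\end{equation}
Here and below, $C_1,C_2,C_3$ do not depend on $T_0$.

Fix $T_0$ and take any sequence of meshes, with any choices of $\eta$, $n'$
and $Z$. We show in Parts 2--4 that along a subsequence, for $\gamma'=0$ or
$\gamma'=\gamma$,
\begin{equation}\label{claim}
{\mathfrak n}(Z^n)\le C_2\,e^{(\gamma'+\eps)T_0}+o(1),\qquad
\omega_k^n\le e^{-\gamma'T_0}\,\omega_k^{n'},
\end{equation}
with $C_2$ independent of the sequence. Then \eqref{l1l2} bounds the
amplification by $C_3e^{3\eps T_0/2}+o(1)$. If $T_0$ satisfies
$C_3<e^{\eps T_0/2}$, no sequence can have amplification above
$e^{2\eps T_0}$, and the proposition follows. After passing to a subsequence,
one of three cases occurs.

\PART{2} \emph{The wave number $k$ is constant.} For $v,p=O_0(1)$, the
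relations \eqref{lin1}--\eqref{lin3} reduce to $p^+=-p+O_0(\tau^2)$ and
\[
v^+=v+\iii\tau\big(\Delta_hv+g(|u^j|^2)v+2\kappa\Ree(\bar u^jv)u^j+p\,u^j\big)
+O_0(\tau^2).
\]
Let $z$ solve \eqref{LNLS} with $z(t_{n'})=v^{n'}$, and put
$\tilde p^j:=(-1)^{j-n'}p^{n'}$. The pairs
$({\sf I}_hz(t_j)-\iii\frac\tau2\tilde p^ju^j,\ \tilde p^j)$ satisfy the
recursion up to $O_0(\tau^2)$, so they differ from $Z^j$ by $O(\tau)$. Now
(A1) gives \eqref{claim} with $\gamma'=0$.

\PART{3} \emph{We have $k\to\infty$ and $\tau\mu_k\to0$.} Then
$\beta_k=\alpha_k=o(1/\tau)$. Use \eqref{slow}, \eqref{sizes} and the identity
\[
1+Q_{ll'}=\frac{\bar\sA_l\,\sA_{l'}}{1+\tau\mu_l\lambda_{l'}/2}
\]
in \eqref{lin1}. This gives
\[
\dot\Phi=p^j+2\kappa\Ree(\bar\sA_k\bar u^jv^j)+o_k(\alpha_k),\qquad
\dot M=\sA_k^{-1}v^j+o_k(\alpha_k^{-1}).
\]
Test the last form of \eqref{lin2} with $v^{j+1}+v^j=2\dot M$. Since $\Phi_*$
is real,
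\begin{equation}\label{osc1}
\begin{split}
\|v^{j+1}\|_{0,h}^2-\|v^j\|_{0,h}^2
&=2\tau\,\big(\dot\Phi,\Imm(\bar M_*\dot M)\big)_{0,h}\\
&=2\tau\Imm\big(\sA_k^{-1}\bar u^jp^jv^j
+\kappa\,\sB_k(\bar u^jv^j)^2,\,1\big)_{0,h}+o(\tau).
\end{split}
\end{equation}
In \eqref{lin3}, write
$\Delta_h\dot M=\Delta_hA_h^{-1}v^j+\iii\frac\tau2\Delta_hA_h^{-1}\dot F$.
Since $|Q_{ll'}|\le\mu_l+\mu_{l'}$ and $\tau\alpha_k\to0$, all terms containing
$\dot F$ are $o_k(\tau\alpha_k)$. Thus
\begin{equation}\label{osc2}
\alpha_k^{-1}(p^{j+1}+p^j)=-\kappa\tau\Ree\big[\alpha_k^{-1}
Q\big(\tau\Delta_hA_h^{-1}v^j,\,g(|u^j|^2)u^j\big)\big]+o_k(\tau).
\end{equation}
The form in brackets has a symbol bounded by a polynomial in $d_k(l)$ and
$|l'|$.

Sum \eqref{osc1}, and $(-1)^j$ times \eqref{osc2}, over $j$, and expand the
right sides in Fourier series. By \eqref{crude} and the smoothness of $u$, the
tails of these series are uniformly small. So it suffices to treat a single
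term, whose indices $l,l'$ for $v$ and $p$ lie at bounded distance from
$\pm k$. In one step, $\hat v_l^j$ is multiplied by $\sB_l$,
$\hat p_l^j/\alpha_k$ by $-1$, and the coefficients of $u^j$ by $1$, each up to
an error $O(\tau)$. Each term is therefore of the form $\tau\sum_ja^j$ or its
conjugate, where $a^j=O(1)$ and
\[
a^{j+1}=\Theta\,a^j+O(\tau),\qquad\Theta\in\{-\sB_l,\ \sB_l\sB_{l'}\}.
\]
Summing this relation gives $\tau\sum_ja^j=O(\tau/|\Theta-1|)$. This tends to
zero, because $\tau\mu_k\to0$ and $\mu_k/\tau\to\infty$ imply
\[
\frac{|1+\sB_l|}{\tau}=\frac{2}{\tau|\sA_l|}\to\infty,\qquad
\frac{|1-\sB_l\sB_{l'}|}{\tau}
=\frac{2(\mu_l+\mu_{l'})}{\tau|\sA_l||\sA_{l'}|}\to\infty.
\]
In view of \eqref{slow}, ${\mathfrak n}(Z^n)={\mathfrak n}(Z^{n'})+o(1)$. So
\eqref{claim} holds with $\gamma'=0$.

\PART{4} \emph{We have $\zeta_k\to\zeta\in[0,\infty)$.} Since
$\zeta_k\ge h^2/\tau^2$, we have $\zeta\ge r^{-2}$. Define $\psi^j$ by
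\eqref{psi}. By Lemma~\ref{LEuler}, at each node the pair
$(-1)^j(v^j,\tau\psi^j)$ differs from a solution of \eqref{PS} with parameter
$\zeta$ by $o(1)$, uniformly in the node. By Lemma~\ref{Lsymb},
${\mathfrak n}(v,p)$ and ${\mathfrak n}(v,\psi)$ are equivalent, with constants
depending only on $u$. By \eqref{slow},
\[
{\mathfrak n}(v^j,\psi^j)=\|v^j\|_{0,h}
+\max\{1,\tfrac\zeta2\}\,\|\tau\psi^j\|_{0,h}+o(1).
\]
Hence (A2) gives the first bound in \eqref{claim} with $\gamma'=\gamma$. The
second follows from \eqref{saturate}, since $k\ge c/\tau$.
\end{proof}

\subsection{Growth of perturbations}
\begin{thm}\label{Tgrowth}
Let $\kappa=-1$ and assume \eqref{mesh}. Let $u$ be
$(\gamma,\eps)$-admissible, $s\ge1$, $b\in(0,\frac12]$ and
$20\,\eps s\le b\gamma$. For small $\tau$ there is an integer
$k_0\in[c/\tau,C/\tau]$ with the following property. For every
$\eta\in[\tau^s,\tau^b]$, the (RFD) approximations with initial datum
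$u(0)+\eta\,\sigma\sin k_0x$ satisfy
\begin{equation}\label{twosided}
c\,\eta\,e^{(\gamma-4\eps)t_n}\le\max_{|k|\ge k_0/2}|\hat W^n_k|
\le C\,\eta\,e^{(\gamma+2\eps)t_n}
\end{equation}
as long as $\eta e^{\gamma t_n}\le\tau^b$. In particular,
$|W^n|_{1,h}\ge c\,\tau^{-1}\eta\,e^{(\gamma-4\eps)t_n}$. The constants do not
depend on $\eta$.
\end{thm}
\begin{proof}
For $n\le n_\eta$ we have
\begin{equation}\label{logtime}
t_n\le\tfrac{s}{\gamma}\log\tfrac1\tau,\qquad e^{\eps t_n}\le\tau^{-b/20}.
\end{equation}

\PART{1} \emph{An approximate growing solution.} As $k$ goes from $0$ to
$J+1$, the number $\tau\lambda_k^{1/2}=2\zeta_k^{-1/2}$ increases from $0$ to
$2\tau/h$ in steps of at most $\tau$. Since $\zeta_\circ>r^{-2}$, there is
$k_0$ with
\[
\zeta_{k_0}=\zeta_\circ+O(\tau),\qquad c/\tau\le k_0\le C/\tau,\qquad
J+1-k_0\ge c/\tau.
\]
Let $(w,\chi)(t,x):=S_{x,\zeta_\circ}(t,0)(\sigma,0)$. Then $w$ is even in $x$
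and $\chi$ is odd. Differentiating \eqref{PS} and using (A2) with Duhamel's
formula, we see that every derivative of $(w,\chi)$ is
$O(e^{(\gamma+2\eps)t})$. Define $Z_a^n=(v_a^n,p_a^n)$ by
\[
(v_a^n,\tau\psi_a^n):=(-1)^n\eta\,{\sf I}_h\big[(w,\chi)(t_n)\sin k_0x\big],
\qquad p_a^n:=\psi_a^n-2\kappa\Ree Q(v_a^n,u^n).
\]
Since $\omega^n\le H_n$, Lemma~\ref{LEuler} and \eqref{slow} give
\begin{equation}\label{quasi}
\tn{Z_a^n}_{\omega^n}+\tau^{-2}\tn{L^nZ_a^n-Z_a^{n+1}}_{\omega^n}
\le C\,H_n\,\eta\,e^{(\gamma+2\eps)t_n}=C\,\tau^be^{2\eps t_n}.
\end{equation}
By \eqref{logtime}, the right side is at most $C\tau^{9b/10}$.

\PART{2} \emph{The nonlinear remainder.} Let $Y^n:=X^n-X_*^n-Z_a^n$. Because
$\Psi^0=0$ and $\psi_a^0=0$, we have
$Y^0=(0,-\kappa Q(u^0)-\kappa Q(v_a^0))$, and so
\begin{equation}\label{Y0}
\tn{Y^0}_{\omega^0}\le C\,(\tau+\tau^{2b}).
\end{equation}
We claim that, for small $\tau$,
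\begin{equation}\label{Yn}
\tn{Y^n}_{\omega^n}\le\tau^{3b/2},\qquad0\le n\le n_\eta.
\end{equation}
Assume this for all $j<n$. On the segment from $X_*^j$ to $X^j$ we then have
$\tau\|\Phi\|_{[\omega^j]}\le C\tau+C\tau^{9b/10}\le1$, so Lemma~\ref{LG}
applies with $\varpi=\omega=\omega^j$. Together with \eqref{onestep},
\eqref{consist} and \eqref{quasi}, it gives
\[
\tn{Y^{j+1}-L^jY^j}_{\omega^{j+1}}
\le C\tau^2+C\tau\,\tn{Z_a^j+Y^j}_{\omega^j}^2\le C\,\tau^{1+9b/5}.
\]
By Proposition~\ref{Plin} and \eqref{logtime},
\[
\tn{Y^n}_{\omega^n}\le C\,e^{2\eps t_n}(1+t_n)\,\tau^{9b/5}
\le C\,\tau^{17b/10}\log\tfrac1\tau.
\]
This proves \eqref{Yn}.

\PART{3} \emph{The high modes.} Let $t=t_n$ and $|k|\ge k_0/2$. By
\eqref{saturate}, \eqref{Yn} and the bound $\hat u_k^n=O(\tau^{s+1})$,
\begin{equation}\label{highmodes}
|\hat W_k^n-(\hat v_a^n)_k|\le C\,\tau^{b/2}\,\eta\,e^{\gamma t}
=o\big(\eta\,e^{(\gamma-4\eps)t}\big).
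\end{equation}
The upper bound in \eqref{twosided} follows. The Fourier coefficients of
$w(t,\cdot)$ satisfy
\[
\sum_j|\hat w_j|\ge|w(t,x_\circ)|\ge c\,e^{(\gamma-\eps)t},\qquad
\sum_j|j|\,|\hat w_j|\le C\,e^{(\gamma+2\eps)t}.
\]
So the indices $|j|\le Ce^{3\eps t}=o(1/\tau)$ carry half of the first sum, and
one of them has $|\hat w_j|\ge ce^{(\gamma-4\eps)t}$. The discrete coefficient
of $w\sin k_0x$ at $k_0+j$ equals $\hat w_j/(2\iii)$ plus contributions of
$\hat w_{j'}$ with $|j'|\ge c/\tau$. These contributions total at most
$C\tau e^{(\gamma+2\eps)t}=o(e^{(\gamma-4\eps)t})$. With \eqref{highmodes},
this gives the lower bound.
\end{proof}

\begin{remark}\label{Rstart}
The start enters the proof only through \eqref{Y0}. The elliptic projection
used in \cite{Zouraris} changes $u^0$ by $O_0(h^2)$ and multiplies $\eta$ by
$k_0^2/\lambda_{k_0}\in[1,\pi^2/4]$. The half step used there gives
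$\Psi^0=O_0(\tau)+O_{k_0}(\eta)$ plus terms at least quadratic in the
perturbation. Since $\beta_{k_0}\ge c/\tau$, \eqref{Y0} still holds, and so
does Theorem~\ref{Tgrowth}.
\end{remark}

\subsection{Instability of the (RFD) method}
We now pass to initial data that do not depend on the mesh.
\begin{thm}\label{Tgeneric}
Let $\kappa=-1$ and let a sequence of meshes satisfy \eqref{mesh}. Let $\us$ be
a stable, relatively periodic solution with $\gamma:=\gamma(\us,r)>0$. For
every integer $s\ge3$ and every $b\in(0,1)$, there are an open neighborhood
${\mathcal O}$ of $\us(0)$ in $\XX^s$ and a dense $G_\delta$ subset of
${\mathcal O}$ whose elements $u_0$ have the following property. For infinitely
many of the meshes, there is $t_n\le\frac{s+1}{\gamma}\log\frac1\tau$ such that
\begin{equation}\label{explode}
|W^n|_{1,h}>\tau^{-1+b},\qquad\|W^n-{\sf I}_hu(t_n)\|_{0,h}>\tau^b,
\end{equation}
although $\sup_t\|u(t)\|_{H^s}<\infty$.

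For every $g_0$ and $r$, such sets ${\mathcal O}$ exist in every neighborhood
of zero in $\XX^s$. They also exist around the ground state $\varphi$ when
$g_0>1$ and $c_sr>1$.
\end{thm}
\begin{proof}
Put $\eps:=b\gamma/(40(s+1))$ and take ${\mathcal O}$ from
Lemma~\ref{Lrobust}. Let ${\mathcal O}_m$ be the set of $u_0\in{\mathcal O}$
such that, on some mesh beyond the $m$th,
\begin{equation}\label{Om}
|\hat W_k^n|>\tau^{2b/3}\quad\text{for some }|k|\ge\tau^{-1+b/10}
\text{ and some }t_n\le\tfrac{s+1}{\gamma}\log\tfrac1\tau.
\end{equation}
This set is open. To see that it is dense in ${\mathcal O}$, take a smooth
datum in ${\mathcal O}$. Apply Theorem~\ref{Tgrowth} with $(s+1,b/2)$ in place
of $(s,b)$ and with $\eta=\tau^{s+1}$. The perturbation is $O(\tau)$ in
$\XX^s$. At $n=n_\eta$, the lower bound in \eqref{twosided} is at least
$c\,\tau^{b/2+b/10}$, so \eqref{Om} holds for small $\tau$.

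By Baire's theorem, $\bigcap_m{\mathcal O}_m$ is a dense $G_\delta$ subset of
${\mathcal O}$. For a datum in this set, the exact solution is bounded in
$\XX^s$ by Lemma~\ref{Lint}, so the coefficients of ${\sf I}_hu(t_n)$ are
$O(|k|^{-2})$. Hence \eqref{Om} implies \eqref{explode} for small $\tau$. The
last two assertions follow from Propositions~\ref{Psmall} and~\ref{Pground}.
\end{proof}

\begin{remark}
For $r<\infty$ the exponent in \eqref{explode} is optimal up to $b$, since
$|W^n|_{1,h}\le2h^{-1}\|W^0\|_{0,h}=O(1/\tau)$. Our solutions are also
solutions of the periodic problem in any space dimension, depending on one
variable only. So the scheme is not unconditionally stable in the energy norm
there either.
\end{remark}

\begin{thm}\label{Tiff}
Let $g_0\in\rset$ and $R>0$, and let $(\tau_m,h_m)$ be any sequence of meshes
with $\tau_m,h_m\to0$. Put
\[
\Lambda_R(T):=\limsup_{m\to\infty}\ \sup\big\{|W^n|_{1,h_m}:\
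u_0\in\XX^1,\ \|u_0'\|_{L^2}\le R,\ t_n\le T\big\}.
\]
Then $\sup_{T>0}\Lambda_R(T)<\infty$ if and only if $\kappa=1$ or
$\tau_m/h_m\to0$. In all other cases, $\Lambda_R(T)\ge c\,e^{cT}$ for some
$c>0$ and all $T>0$.
\end{thm}
\begin{proof}
Since $|{\sf I}_hu_0|_{1,h}\le\|u_0'\|_{L^2}$, sufficiency follows from
Theorems~\ref{Tfoc} and~\ref{TCFL}. In the remaining cases $\kappa=-1$ and a
subsequence satisfies \eqref{mesh}. Take $\us$ from Proposition~\ref{Psmall}
with $\|\partial_x\us(0)\|_{L^2}\le R/2$. By Lemma~\ref{Lrobust} it is
$(\gamma,\gamma/80)$-admissible, where $\gamma=\gamma(\us,r)>0$. Apply
Theorem~\ref{Tgrowth} with $s=2$, $b=\frac12$ and $\eta=c_1\tau$. For small
$c_1>0$ the perturbed datum satisfies $\|u_0'\|_{L^2}\le R$. For fixed $T$ and
small $\tau$ we have $\eta e^{\gamma T}\le\tau^{1/2}$. Hence
$\Lambda_R(T)\ge c\,e^{\gamma T/2}$.
\end{proof}

\begin{thebibliography}{99}
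\bibitem{ABB} X. Antoine, W. Bao and C. Besse,
\emph{Computational methods for the dynamics of the nonlinear
Schr\"odinger/Gross--Pitaevskii equations},
Comput. Phys. Commun. {\bf184} (2013), 2621--2633.

\bibitem{Besse1} C. Besse,
\emph{Sch\'ema de relaxation pour l'\'equation de Schr\"odinger non lin\'eaire
et les syst\`emes de Davey et Stewartson},
C. R. Acad. Sci. Paris S\'er. I {\bf326} (1998), 1427--1432.

\bibitem{Besse2} C. Besse,
\emph{A relaxation scheme for the nonlinear Schr\"odinger equation},
SIAM J. Numer. Anal. {\bf42} (2004), 934--952.

\bibitem{BDDL} C. Besse, S. Descombes, G. Dujardin and I. Lacroix-Violet,
\emph{Energy-preserving methods for nonlinear Schr\"odinger equations},
IMA J. Numer. Anal. {\bf41} (2021), 618--653.

\bibitem{DO} M. Dahlby and B. Owren,
\emph{Plane wave stability of some conservative schemes for the cubic
Schr\"odinger equation},
ESAIM Math. Model. Numer. Anal. {\bf43} (2009), 677--687.

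\bibitem{DFP} M. Delfour, M. Fortin and G. Payre,
\emph{Finite-difference solutions of a non-linear Schr\"odinger equation},
J. Comput. Phys. {\bf44} (1981), 277--288.

\bibitem{DW} L. Ding and D. Wang,
\emph{Unconditional optimal convergence of a relaxation Crank--Nicolson
difference scheme for 2D space-fractional NLS}, arXiv:2611.00571.

\bibitem{FJ} E. Faou and T. J\'ez\'equel,
\emph{Resonant time steps and instabilities in the numerical integration of
Schr\"odinger equations}, arXiv:1311.2099.

\bibitem{GP} G. Gentile and M. Procesi,
\emph{Conservation of resonant periodic solutions for the one-dimensional
nonlinear Schr\"odinger equation},
Comm. Math. Phys. {\bf262} (2006), 533--553.

\bibitem{GK} B. Gr\'ebert and T. Kappeler,
\emph{The Defocusing NLS Equation and Its Normal Form},
European Mathematical Society, Z\"urich, 2014.

\bibitem{Grenier} E. Grenier,
\emph{On the nonlinear instability of Euler and Prandtl equations},
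Comm. Pure Appl. Math. {\bf53} (2000), 1067--1091.

\bibitem{GS} Y. Guo and W. A. Strauss,
\emph{Instability of periodic BGK equilibria},
Comm. Pure Appl. Math. {\bf48} (1995), 861--894.

\bibitem{HW} P. Henning and J. W\"arneg{\aa}rd,
\emph{Numerical comparison of mass-conservative schemes for the
Gross--Pitaevskii equation},
Kinet. Relat. Models {\bf12} (2019), 1247--1271.

\bibitem{Lakoba} T. I. Lakoba,
\emph{Instability of the finite-difference split-step method on the background
of a soliton of the nonlinear Schr\"odinger equation}, arXiv:1208.0578.

\bibitem{LLYY} D. Li, H. Liu, Y. Yang and P. Yin,
\emph{A fully decoupled and structure-preserving relaxation Crank--Nicolson
finite element method for Gross--Pitaevskii--Poisson model}, arXiv:2603.21589.

\bibitem{LYY} H. Liu, N. Yi and P. Yin,
\emph{A structure-preserving relaxation Crank--Nicolson finite element method
for the Schr\"odinger--Poisson equation}, arXiv:2405.12848.

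\bibitem{MS} J. H. Maddocks and R. L. Sachs,
\emph{On the stability of KdV multi-solitons},
Comm. Pure Appl. Math. {\bf46} (1993), 867--901.

\bibitem{Molnar} J.-C. Molnar,
\emph{New estimates of the nonlinear Fourier transform for the defocusing NLS
equation}, Int. Math. Res. Not. (2015), 8309--8352.

\bibitem{Shatah} J. Shatah,
\emph{Normal forms and quadratic nonlinear Klein--Gordon equations},
Comm. Pure Appl. Math. {\bf38} (1985), 685--696.

\bibitem{WH} J. A. C. Weideman and B. M. Herbst,
\emph{Split-step methods for the solution of the nonlinear Schr\"odinger
equation}, SIAM J. Numer. Anal. {\bf23} (1986), 485--507.

\bibitem{ZS} V. E. Zakharov and A. B. Shabat,
\emph{Interaction between solitons in a stable medium},
Sov. Phys. JETP {\bf37} (1973), 823--828.

\bibitem{Zouraris} G. E. Zouraris,
\emph{Error estimation of the Relaxation Finite Difference Scheme for the
nonlinear Schr\"odinger equation},
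SIAM J. Numer. Anal. {\bf61} (2023), 365--397; arXiv:2002.09605.
\end{thebibliography}
\end{document}
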